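\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Sym}{{\textstyle\bigodot^2}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\cv}[1]{\langle #1\rangle}

\begin{document}

\title{A short prolongation for Killing two-tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eastwood and Leistner found an explicit prolongation connection for Killing
two-tensors and exhibited it as a quotient of a modified symmetric square of
the Killing connection. We derive both results from one pair of structure
equations, which reduce to three linear equations in three unknowns. We also
give short proofs, with no computer calculation, of two of their applications
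to symmetric spaces.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\nabla_a$ be a torsion-free affine connection on a connected smooth
manifold~$M$. We use abstract indices, write $\Lambda^k$ for the bundle of
$k$-forms, and normalise curvature by
$$(\nabla_a\nabla_b-\nabla_b\nabla_a)\sigma_c=-R_{ab}{}^d{}_c\sigma_d.$$
Denote by $K^1$ the space of {\em Killing $1$-forms\/}, the solutions of
$\nabla_{(a}\sigma_{b)}=0$, and by $K^2$ the space of {\em Killing
$2$-tensors\/}, the symmetric solutions of $\nabla_{(a}\sigma_{bc)}=0$.
Symmetric multiplication gives a linear map
\begin{equation}\label{product}\Sym K^1\longrightarrow K^2,\end{equation}
and Killing $2$-tensors outside its range are called {\em hidden symmetries}.

To {\em prolong\/} an equation is to identify its solutions with the parallel
sections of a connection. For Killing $1$-forms this is classical~\cite{Ko}.
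For Killing $2$-tensors it has been done by direct
differentiation~\cite{HM,HJ,Wo}, by Young symmetrisers~\cite{HTY}, by Lie
algebra cohomology~\cite{BCEG}, and by projective tractors~\cite{GL}. The main
result of Eastwood and Leistner~\cite[Theorems~3 and~5]{EL} is an explicit
prolongation connection, for arbitrary $\nabla_a$, that is compatible
with~(\ref{product}). Their proof runs a general procedure twice, computes the
curvature of an intermediate connection, and then checks two long five-index
identities term by term.

In \S\ref{prolongation} we reprove this result, with the same formul{\ae} and
in the same generality, as Theorem~\ref{main}. The idea of comparing with the
symmetric square of the Killing connection, and the modification of that square
which we use, are due to~\cite{EL}. What is different here is that we work in
the symmetric square from the start. The only curvature to be computed is then
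that of the classical Killing connection, and the last line of the prolongation
is found by solving three scalar equations. One short evaluation identifies the
answer with the formula in~\cite{EL} and proves compatibility at the same time.
In \S\ref{kernel} we deduce the description of the kernel of (\ref{product}) by
Killing--Yano $3$-forms, and correct an auxiliary statement from~\cite{EL}.

The proof of the main result is complete by the end of \S\ref{prolongation}.
In \S\ref{symmetric} we turn to the two applications highlighted in the
introduction of~\cite{EL}. The first is that (\ref{product}) is injective on
irreducible symmetric spaces of compact type other than spheres and groups,
which is there deduced from~\cite{BMS} or~\cite{Na}. The second is that
$\dim K^2=3159$ on $E_6/F_4$, which is there obtained by a computer-assisted
search. We prove both directly from restricted roots. The other examples
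in~\cite{EL} are not revisited. For recent work on symmetric spaces see the
report~\cite{MNN}, and the article of Jentsch~\cite{J}, who treats Killing
tensors of every rank by normalising the image of the moment map.

\section{Prolongation}\label{prolongation}

\subsection{Conventions}
Set
$$H=\{\mu_{bcd}=\mu_{b[cd]}\mid\mu_{[bcd]}=0\},\qquad
W=\{\rho_{bcde}=\rho_{[bc][de]}\mid\rho_{b[cde]}=0\}.$$
Then $\Lambda^1\otimes\Lambda^2=H\oplus\Lambda^3$ and
$\Sym\Lambda^2=W\oplus\Lambda^4$. In both cases $\Phi$ will denote projection
to the first summand, that is, subtraction of the totally skew part. An
additional leading index is ignored by~$\Phi$. The letters $x,y,u$ denote
tangent vectors and, in the place of an index, mean contraction with these
vectors. We need two elementary facts. Expanding both sides shows that
\begin{equation}\label{hook}
\tfrac32(\Phi\mu)_{bcd}=\mu_{(bc)d}-\mu_{(bd)c}
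\quad\mbox{for }\mu\in\Lambda^1\otimes\Lambda^2.
\end{equation}
And since sectional curvature determines curvature,
\begin{equation}\label{sectional}
\Phi\rho=0\iff\rho_{yuyu}=0\mbox{ for all }y,u,
\quad\mbox{for }\rho\in\Sym\Lambda^2.
\end{equation}

\subsection{Killing one-forms and their squares}
The {\em Killing connection\/} on $E=\Lambda^1\oplus\Lambda^2$ is
$$D_a(\sigma_b,\mu_{bc})
=(\nabla_a\sigma_b-\mu_{ab},\ \nabla_a\mu_{bc}-R_{bc}{}^d{}_a\sigma_d).$$
Its parallel sections are the pairs $(\sigma,\nabla\sigma)$ with
$\sigma\in K^1$. Differentiating once more gives the familiar formula
$(D_bD_c-D_cD_b)(\sigma_d,\mu_{de})=(0,\kappa_{bcde})$, where
$$\kappa_{bcde}=2R_{bc}{}^f{}_{[d}\mu_{e]f}+2R_{de}{}^f{}_{[b}\mu_{c]f}
-2(\nabla_{[b}R_{|de|}{}^f{}_{c]})\sigma_f.$$
The first component of the Bianchi identity for $D$ reads $\kappa_{[bcd]e}=0$,
so $\kappa\in W$.

Write elements of $S=\Sym E$ as triples $(\sigma_{bc},\mu_{bcd},\rho_{bcde})$,
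the square of $(\sigma_b,\mu_{bc})$ being
$(\sigma_b\sigma_c,\sigma_b\mu_{cd},\mu_{bc}\mu_{de})$. Thus
$$S=P\oplus N,\quad\mbox{where}\quad P=\Sym\Lambda^1\oplus H\oplus W
\quad\mbox{and}\quad N=\Lambda^3\oplus\Lambda^4,$$
and we also write $\Phi:S\to P$ for the projection. Squares span~$S$, so the
Leibniz rule gives the induced connection
\begin{equation}\label{D}
D_a\begin{bmatrix}\sigma_{bc}\\ \mu_{bcd}\\ \rho_{bcde}\end{bmatrix}
=\begin{bmatrix}\nabla_a\sigma_{bc}+2\mu_{(bc)a}\\
\nabla_a\mu_{bcd}-R_{cd}{}^e{}_a\sigma_{be}-\rho_{abcd}\\
\nabla_a\rho_{bcde}-\tau_{abcde}\end{bmatrix},\qquad
\tau_{abcde}=R_{bc}{}^f{}_a\mu_{fde}+R_{de}{}^f{}_a\mu_{fbc}.
\end{equation}
It also shows that the first two components of $(D_aD_b-D_bD_a)s$ are $0$ and
$X_{cabde}$, where
\begin{equation}\label{X}
X_{abcde}=2R_{bc}{}^f{}_{[d}\mu_{|a|e]f}+2R_{de}{}^f{}_{[b}\mu_{|a|c]f}
-2(\nabla_{[b}R_{|de|}{}^f{}_{c]})\sigma_{fa}.
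\end{equation}
On a square this is $\sigma_a\kappa_{bcde}$. Hence $X\in\Lambda^1\otimes W$.

\begin{lemma}[Structure equations]
If a section $s$ of $S$ has $D_as=(0,\alpha_{abcd},\theta_{abcde})$, then
\begin{gather}
\alpha_{a(cd)b}=\alpha_{b(cd)a},\label{first}\\
\nabla_a\alpha_{bcde}-\nabla_b\alpha_{acde}+\theta_{abcde}-\theta_{bacde}
=X_{cabde}.\label{second}
\end{gather}
\end{lemma}
\begin{proof}
By (\ref{D}), the first two components of $D_aD_bs$ are $2\alpha_{b(cd)a}$ and
$\nabla_a\alpha_{bcde}-\theta_{bacde}$. Now skew over $ab$.
\end{proof}

Following~\cite{EL}, define a second connection on $S$ by
\begin{equation}\label{Z}
\widetilde D_as=D_as+(0,0,Z_{abcde}),\qquad
Z_{abcde}=\tfrac13\big(X_{abcde}-2X_{[bc]ade}-2X_{[de]abc}\big).
\end{equation}
The tensor $Z$ lies in $\Lambda^1\otimes\Sym\Lambda^2$, and each of its terms
vanishes when skewed over $bcde$ because $X\in\Lambda^1\otimes W$. So
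$Z\in\Lambda^1\otimes W$. Step~3 below shows that this modification is forced.

\subsection{Killing two-tensors}
The connection of Eastwood and Leistner on $P$ is
\begin{equation}\label{EL}
\nabla_a\begin{bmatrix}\sigma_{bc}\\ \mu_{bcd}\\ \rho_{bcde}\end{bmatrix}
=\begin{bmatrix}\nabla_a\sigma_{bc}+2\mu_{(bc)a}\\
\nabla_a\mu_{bcd}-(R\triangleleft\sigma)_{abcd}-\rho_{abcd}\\
\nabla_a\rho_{bcde}-(R\diamond\mu)_{abcde}+(\nabla R\ast\sigma)_{abcde}
\end{bmatrix},
\end{equation}
where
$(R\triangleleft\sigma)_{abcd}=\frac23R_{cd}{}^e{}_a\sigma_{be}
-\frac13R_{bc}{}^e{}_a\sigma_{de}+\frac13R_{bd}{}^e{}_a\sigma_{ce}$
and, with $\tau$ as in~(\ref{D}),
\begin{align*}
(R\diamond\mu)_{abcde}={}&
\tau_{abcde}-\tfrac12\tau_{abecd}+\tfrac12\tau_{abdce}\\
&+\tfrac23\big(R_{a(b}{}^f{}_{d)}\mu_{(ce)f}-R_{a(c}{}^f{}_{d)}\mu_{(be)f}
-R_{a(b}{}^f{}_{e)}\mu_{(cd)f}+R_{a(c}{}^f{}_{e)}\mu_{(bd)f}\big)\\
&-\tfrac23\big(R_{bc}{}^f{}_d\mu_{(ea)f}-R_{bc}{}^f{}_e\mu_{(da)f}
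+R_{de}{}^f{}_b\mu_{(ca)f}-R_{de}{}^f{}_c\mu_{(ba)f}\big),\\[4pt]
(\nabla R\ast\sigma)_{abcde}={}&
\tfrac13\sigma_{af}\big(\nabla_cR_{de}{}^f{}_b-\nabla_bR_{de}{}^f{}_c\big)
+\tfrac23\big(\sigma_{f[b}\nabla_{c]}R_{de}{}^f{}_a
+(\nabla_aR_{de}{}^f{}_{[b})\sigma_{c]f}\big)\\
&+\tfrac23\big(\sigma_{f[d}\nabla_{e]}R_{bc}{}^f{}_a
+(\nabla_aR_{bc}{}^f{}_{[d})\sigma_{e]f}\big).
\end{align*}

\begin{thm}\label{main}
For every torsion-free affine connection,
\begin{enumerate}
\item[(i)] $(\sigma,\mu,\rho)\mapsto\sigma$ is a bijection from the parallel
sections of \eqref{EL} onto $K^2$;
\item[(ii)] $\nabla_a\circ\Phi=\Phi\circ\widetilde D_a$ on sections of $S$.
\end{enumerate}
\end{thm}
\begin{proof}
Given $\sigma\in K^2$, Steps~1--3 construct a section $s=(\sigma,\mu,\rho)$ of
$P$ with $\Phi\widetilde D_as=0$. Step~4 proves~(ii), so that $s$ is parallel
for~(\ref{EL}). This will finish the proof. Indeed, for any parallel section of
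(\ref{EL}), symmetrising the first line gives $\sigma\in K^2$; the first line
determines $\mu$ by~(\ref{hook}); and the second line determines~$\rho$.

\smallskip\noindent{\em Step 1: the first line.}
Put $\mu_{bcd}=\frac23\nabla_{[c}\sigma_{d]b}\in H$. The Killing equation says
that $\nabla_x\sigma_{uu}+2\nabla_u\sigma_{xu}=0$, whence
$2\mu_{uux}=-\nabla_x\sigma_{uu}$. So the first line of (\ref{D}) vanishes.

\smallskip\noindent{\em Step 2: the second line.}
Let $\alpha$ be the second component of $D_a(\sigma,\mu,0)$ and put
$B_{ab|cd}=\alpha_{a(cd)b}$. By (\ref{first}), $B$ is symmetric in each pair,
and plainly $B_{xu|uu}=0$. Polarising this gives $B_{xx|uu}=-2B_{xu|xu}$, which
is symmetric in $x$ and~$u$. Therefore $B_{ab|cd}=B_{cd|ab}$ and, by
(\ref{hook}),
$$\tfrac32(\Phi\alpha)_{abcd}=B_{ad|bc}-B_{ac|bd}$$
is skew in $ab$. Thus $\rho=\Phi\alpha$ lies in~$W$. For $s=(\sigma,\mu,\rho)$,
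the second component of $D_as$ is $\alpha-\Phi\alpha$, which lies in
$\Lambda^1\otimes\Lambda^3$ and is killed by~$\Phi$.

\smallskip\noindent{\em Step 3: the third line.}
Apply (\ref{second}) to $s$ and symmetrise over $ce$. The derivative terms are
skew in $cde$, so they drop out and leave
$$\theta_{abcde}+\theta_{abedc}-\theta_{bacde}-\theta_{baedc}
=X_{cabde}+X_{eabdc}.$$
For any $T\in\Lambda^1\otimes\Sym\Lambda^2$, abbreviate
$$T_1=T_{xyuyu},\qquad T_2=T_{yxuyu},\qquad T_3=T_{uxyuy}.$$
Taking $abcde$ to be $xyuyu$, then $xuyuy$, then $yuxyu$, we obtain
$$\theta_1-\theta_2=-X_3,\qquad\theta_1-\theta_3=-X_2,\qquad
\theta_2+2\theta_3=-X_1-X_3.$$
Add the first equation, twice the second, and the third:
$$3\theta_1=-(X_1+2X_2+2X_3)=-3Z_1.$$
By (\ref{sectional}), $\Phi(\theta+Z)=0$. Hence $\Phi\widetilde D_as=0$.

\smallskip\noindent{\em Step 4: the explicit formula.}
Now let $(\sigma,\mu,\rho)$ be any section of~$S$. The first two lines of (ii)
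are immediate, since $\mu_{(bc)a}=(\Phi\mu)_{(bc)a}$, since
$R\triangleleft\sigma$ is $\Phi$ applied to $R_{cd}{}^e{}_a\sigma_{be}$, and
since $\rho_{a[bcd]}=\rho_{[abcd]}$. The third line asserts that
$$R\diamond\Phi\mu-\nabla R\ast\sigma=\Phi\tau-Z.$$
The three groups of terms in $\nabla R\ast\sigma$ are, as written, the
$\sigma$-parts of the three terms of $Z$ in~(\ref{Z}). We may therefore assume
$\sigma=0$.

Each line of $R\diamond{}$ takes values in $\Lambda^1\otimes W$. The first is
$\frac32\Phi\tau$. The other two visibly lie in
$\Lambda^1\otimes\Sym\Lambda^2$, and vanish when skewed over $bcde$, the second
because of its symmetrisations and the third by the Bianchi symmetry. So by
(\ref{sectional}) it is enough to compare values at $xyuyu$.

Write $\cv{xyu}$ for the vector $R_{xy}{}^f{}_u$, put $r=\cv{yux}$, and let
$\{\,\cdot\,\}$ denote the sum of an expression and its image under
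$y\leftrightarrow u$. From (\ref{X}),
\begin{align*}
X_1&=-2\{\mu(x,y,\cv{yuu})\},\\
X_2+X_3&=\{\mu(y,u,\cv{xuy}+r)-\mu(y,y,\cv{xuu})-\mu(y,x,\cv{yuu})\}.
\end{align*}
Consequently $-Z_1=\frac23(F+G)$, where
$$F=\{\mu(y,y,\cv{xuu})-\mu(y,u,\cv{xuy}+r)\},\qquad
G=\{\mu(x,y,\cv{yuu})+\mu(y,x,\cv{yuu})\}.$$
Only the first line of $R\diamond{}$ distinguishes $\Phi\mu$ from~$\mu$. The
three lines of $(R\diamond\Phi\mu)_1$ are
\begin{align*}
3(\Phi\mu)(r,y,u)&=2\mu(r,y,u)-\{\mu(y,u,r)\},\\
\tfrac23\{\mu(y,y,\cv{xuu})\}-\tfrac13\{\mu(y,u,\cv{xyu}+\cv{xuy})\}
&=\tfrac23F+\{\mu(y,u,r)\},\\
\tfrac23\{\mu(x,y,\cv{yuu})+\mu(y,x,\cv{yuu})\}&=\tfrac23G,
\end{align*}
where the middle equation uses the Bianchi symmetry $\cv{xyu}=\cv{xuy}-r$.
Their sum is $2\mu(r,y,u)+\frac23(F+G)=\tau_1-Z_1$, as required.
\end{proof}

\section{The kernel of the product}\label{kernel}

A {\em Killing--Yano $3$-form\/} is a $3$-form $\mu_{bcd}$ for which
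$\nabla_a\mu_{bcd}$ is totally skew. The first assertion below is
\cite[Corollary~1]{EL}.

\begin{cor}\label{SES}
The sequence $0\to N\to S\stackrel{\Phi}{\to}P\to0$ is an exact sequence of
bundles with connection, where $S$ carries $\widetilde D$, $P$ carries
\eqref{EL}, and $N$ carries
\begin{equation}\label{KY}
(\mu_{bcd},\rho_{bcde})\longmapsto\big(\nabla_a\mu_{bcd}-\rho_{abcd},\
\nabla_a\rho_{bcde}+4R_{a[b}{}^f{}_c\mu_{de]f}\big).
\end{equation}
The parallel sections of \eqref{KY} correspond to the Killing--Yano $3$-forms.
Every $D$-parallel section of $S$ is $\widetilde D$-parallel.
\end{cor}
\begin{proof}
By Theorem~\ref{main}(ii), $\widetilde D$ preserves $N=\ker\Phi$. As
$Z\in\Lambda^1\otimes W$, on $N$ we have
$\widetilde D=(1-\Phi)\widetilde D=(1-\Phi)D$. This is (\ref{KY}) because
$R_{bc}{}^f{}_a=-2R_{a[b}{}^f{}_{c]}$.

A parallel section of $N$ clearly gives a Killing--Yano form. Conversely, if
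$\mu$ is Killing--Yano, then $D_a(0,\mu,\nabla\mu)=(0,0,\theta)$, and we must
show that $\psi_{abcde}=\theta_{a[bcde]}$ vanishes. Skewing (\ref{second}) over
$bcde$ kills $X$ and gives $\psi_{abcde}=\psi_{[b|a|cde]}$. Skewing again gives
$\psi_{[abcde]}=0$. But
$5\psi_{[abcde]}=\psi_{abcde}-4\psi_{[b|a|cde]}=-3\psi_{abcde}$.

Finally, if $D_as=0$, then $X=0$ by (\ref{second}), and so $Z=0$.
\end{proof}

Fix $p\in M$. Evaluating parallel sections at $p$ embeds $K^1$ in $E_p$, and
hence $\Sym K^1$ in~$S_p$.

\begin{cor}\label{ker}
The kernel of \eqref{product} is $\Sym K^1\cap N_p$. It embeds in the space of
Killing--Yano $3$-forms.
\end{cor}
\begin{proof}
An element of $\Sym K^1$ is a $D$-parallel section $s$ of~$S$. By
Corollary~\ref{SES}, $\Phi s$ is parallel, and its first component is the image
of $s$ in~$K^2$. By Theorem~\ref{main}(i), this image is zero exactly when
$\Phi s=0$, equivalently when $(\Phi s)(p)=0$. In that case $s$ is a parallel
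section of~$N$.
\end{proof}

\noindent{\bf Remark}\quad Theorem~4 of~\cite{EL}, in the version we have used,
also asserts that every $\widetilde D$-parallel section is $D$-parallel. This
is not true in general, and we have not needed it. For any Riemannian metric,
$s=(g_{bc},0,R_{bcde})$ has $D_as=(0,0,\nabla_aR_{bcde})$. By (\ref{second})
and the Bianchi identity, $Z=X=-\nabla R$. So $s$ is always
$\widetilde D$-parallel, but is $D$-parallel only when the metric is locally
symmetric.

\section{Symmetric spaces of compact type}\label{symmetric}

Let $\fg=\fm\oplus\fk$ be the isometry algebra of a simply connected
irreducible symmetric space of compact type, with $\fm$ the tangent space at
$p$ and $g$ an invariant inner product. We use the following standard
structure~\cite{He,Kn}. The algebra $\fg$ is simple unless the space is a
group, and $\fk=[\fm,\fm]$. A maximal abelian subspace $\fa\subset\fm$ splits
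$\fg\otimes{\mathbb C}$ into $\fg_0$ and restricted root spaces~$\fg_\lambda$.
Write $\fm_\lambda$ and $\fk_\lambda$ for the intersections of
$\fg_\lambda+\fg_{-\lambda}$ with $\fm$ and~$\fk$, so that $\fm_0=\fa$. If
$h\in\fa$ is regular, then its centraliser in $\fk$ is $\fk_0$, and $\ad h$
interchanges $\fm_\lambda$ and $\fk_\lambda$ isomorphically for each
root~$\lambda$.

\subsection{Injectivity}
The next theorem is \cite[Corollary~3]{EL}. The algebraic fact behind it is a
case of results of Nagy~\cite{Na} and Olmos and Reggiani~\cite{OR}, and the
idea of contracting with a vector so as to land in its isotropy algebra appears
in~\cite{OR}.

\begin{thm}\label{injective}
On an irreducible Riemannian locally symmetric space of compact type,
\eqref{product} is injective unless the space is locally a round sphere or a
compact Lie group with bi-invariant metric.
\end{thm}
\begin{proof}
Exclude these cases, so that $\fg$ is simple. Passing to a small open set, we
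may assume that $K^1=\fg$. This sits in $E_p$ as $\Lambda^1\oplus\fk$, where
$\fk\subseteq{\mathfrak{so}}(\fm)=\Lambda^2$. By Corollary~\ref{ker}, the
kernel is the $\fg$-submodule $I^-\oplus I^+$ of $\Sym\fg$, where
$$I^-=\Lambda^3\cap(\fm\otimes\fk),\qquad I^+=\Lambda^4\cap\Sym\fk.$$
It suffices to show that $I^+=0$. For $\fm$ maps $I^-$ to $I^+$ by parity, so
$I^-$ is then killed by $\fm$ and hence by~$\fg$. But the invariants in
$\Sym\fg$ are the multiples of the Casimir element, which does not lie in
$\fm\otimes\fk$.

Let $\Omega\in I^+$ and let $h\in\fa$ be regular. For $x\in\fm$, define
$A_x\in\fk$ by $g([A_x,y],z)=\Omega(h,x,y,z)$. Since $[A_x,h]=0$, we have
$A_x\in\fk_0$. So $A_x$ kills $\fa$ and preserves every~$\fm_\nu$. The identity
$[A_x,y]=-[A_y,x]$ now shows that $A_x=0$ for $x\in\fa$. For
$x\in\fm_\lambda$, it shows that $A_x$ kills $\fm_\nu$, and hence $\fg_\nu$,
for every root $\nu\ne\pm\lambda$. We claim that $A_x=0$ in this case too.

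Suppose $2\lambda$ is not a root. The sum of the root spaces $\fg_\nu$ with
$\nu\ne\pm\lambda$ is then preserved by $\fg_0$ and $\fg_{\pm\lambda}$, so the
subalgebra it generates is an ideal. This ideal is non-zero, since otherwise
$\pm\lambda$ would be the only roots and the curvature would be constant. Thus
$A_x$ is central, and so zero.

Suppose $2\lambda$ is a root, and let $J=\ad j$ for some non-zero
$j\in\fk_{2\lambda}$. Then $J$ is skew, preserves $\fm_\lambda$, and commutes
with $\ad A_x$ for all $x\in\fm_\lambda$. It is invertible on $\fm_\lambda$,
because $j$ is a semisimple element of an ${\mathfrak{sl}}_2$ attached to
$2\lambda$, under which $\fg_\lambda+\fg_{-\lambda}$ has only the weights
$\pm1$. On $\fm_\lambda$, the $3$-form $\omega=\Omega(h,\cdot,\cdot,\cdot)$
satisfies $\omega(x,Jy,z)=-\omega(x,y,Jz)$. Moving $J$ cyclically through all
three slots gives $\omega=0$ on~$\fm_\lambda$. Again $A_x=0$.

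Hence $\Omega(h,\cdot,\cdot,\cdot)=0$. As $\fa$ was arbitrary and regular
vectors are dense in $\fm$, we conclude that $\Omega=0$.
\end{proof}

\subsection{The space \mbox{$E_6/F_4$}}
The following is due to Eastwood and Leistner~\cite{EL}, as is the construction
of the hidden symmetries at the end of the proof. Our upper bound begins with
the reduction to a polynomial equation used for groups by Nienhaus~\cite{Ni},
and with the weight argument on flats found in \cite[Lemma~3.2]{J}. Dimensions
and decompositions of small representations may be read from~\cite{Sl}.

\begin{thm}\label{E6}
On $E_6/F_4$ we have $K^2\cong\Sym{\mathfrak e}_6\oplus{\mathfrak e}_6$, the
first summand being the range of \eqref{product}. Thus
$\dim K^2=3081+78=3159$.
\end{thm}
\begin{proof}
The space $K^2$ is finite-dimensional by Theorem~\ref{main}. Complexify it, and
let $V$ be an irreducible $E_6$-module. At $p$, Lie derivative along $x\in\fm$
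agrees with $\nabla_x$. So, by Frobenius reciprocity, the multiplicity of $V^*$
in $K^2$ is the dimension of the space of $F_4$-equivariant symmetric bilinear
maps $q:\fm\times\fm\to V$ such that
\begin{equation}\label{qeq}x\cdot q(x,x)=0\quad\mbox{for all }x\in\fm.
\end{equation}

Let $V_\nu$ be the weight spaces of~$\fa$. For $h\in\fa$, the
$V_\nu$-component of (\ref{qeq}) is the polynomial identity
$\nu(h)q_\nu(h,h)=0$. Hence $q(\fa,\fa)\subseteq V_0$. Now take $h$ regular and
use
$$k\cdot q(y,h)=q([k,y],h)+q(y,[k,h]),\qquad k\in\fk_\nu,$$
first with $y=h$ and then with $y\in\fm_\lambda$. Since
$[\fk_\nu,\fm_\lambda]\subseteq\fm_{\lambda+\nu}+\fm_{\lambda-\nu}$, we obtain
\begin{equation}\label{weights}
q(\fm_\lambda,\fm_\nu)\subseteq\textstyle\sum V_{\pm\lambda\pm\nu}
\quad\mbox{whenever $\lambda$ and $\nu$ are roots or zero.}
\end{equation}
Let $\delta$ be the highest $\fa$-weight of $V$ and $\pi:V\to V_\delta$ the
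projection. Let $\fn^-$ be the sum of the negative root spaces. Then $\ker\pi$
is stable under $\fn^-+\fa$. By the Iwasawa decomposition, a non-zero
$\fk$-submodule generates $V$ under $\fn^-+\fa$, and so cannot lie in
$\ker\pi$. Therefore $q\mapsto\pi\circ q$ is injective. By (\ref{weights}), if
$q\neq0$ then $\delta$ is a sum of at most two restricted roots.

For $E_6/F_4$ the restricted root system is $A_2$, and each root space is an
$8$-dimensional irreducible module for $\fk_0={\mathfrak{so}}(8)$. In
Bourbaki's numbering, the black nodes of the Satake diagram are $2,3,4,5$.
Projecting $\alpha_1$ and $\alpha_6$ orthogonally to these gives the simple
restricted roots, whose coroots are
$$2\alpha_1+\alpha_2+2\alpha_3+2\alpha_4+\alpha_5\quad\mbox{and}\quad
\alpha_2+\alpha_3+2\alpha_4+2\alpha_5+2\alpha_6.$$
So if $V$ has highest weight $\sum a_i\varpi_i$, then
$$\delta=(2a_1+a_2+2a_3+2a_4+a_5,\ a_2+a_3+2a_4+2a_5+2a_6),$$
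and $V_\delta$ is the irreducible $\fk_0$-module with labels
$a_2,a_3,a_4,a_5$. The dominant sums of at most two roots of $A_2$ are
$(0,0)$, $(1,1)$, $(2,2)$, $(3,0)$ and $(0,3)$. The last two cannot equal
$\delta$, and the others give the following self-dual modules.
\begin{itemize}
\item If $\delta=(0,0)$ or $(1,1)$, then $V$ is trivial or adjoint. Under $F_4$
we have $\Sym\fm=1+26+324$ and ${\mathfrak e}_6=26+52$, so each has
multiplicity at most one.
\item If $\delta=(2,2)=2\gamma$, with $\gamma$ the highest restricted root,
then $V$ has highest weight $\varpi_1+\varpi_6$, $2\varpi_2$ or $\varpi_4$, and
$\dim V_\delta=1$, $35$ or $28$ respectively. By (\ref{weights}), $\pi\circ q$
factors through $\Sym\fm_\gamma=1+35$. So the multiplicities are at most $1$,
$1$ and~$0$.
\end{itemize}
Thus $K^2$ is a submodule of $1+78+650+2430$. By Theorem~\ref{injective} the
range of (\ref{product}) has dimension $3081$, so it is $1+650+2430$.

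It remains to see that the adjoint module occurs. Let $\phi$ be the
$F_4$-invariant symmetric cubic form on $\fm$, and define
$q:\fm\times\fm\to\fm\subset\fg$ by $g(q(x,y),z)=\phi(x,y,z)$. Then
$[x,q(x,x)]\in\fk$, and for all $k\in\fk$ the invariance of $\phi$ gives
$$g([x,q(x,x)],k)=\phi(x,x,[k,x])=0.$$
So $q$ satisfies~(\ref{qeq}).
\end{proof}

\end{document}
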